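\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{pro*}{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hilb}[1]{\operatorname{Hilb}_{#1}}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PK}{\mathcal P}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\KTh}{\operatorname{K}}

\title{Nakajima's creation operators and separated columns}
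\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Koncki and Zielenkiewicz for the action of Nakajima's creation operators on tautological classes of the Hilbert scheme of points in the plane. All the operators are computed at once, from a pushforward along the map of monic polynomials $(h,z)\mapsto h(y)(y-z)^m$ and a telescoping sum. The proof also gives a formula equivariant for the coordinate torus.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Hilb{n}$ be the Hilbert scheme of $n$ points in $\CC^2$. Its rational cohomology has two standard descriptions. As a ring, it is generated by the Chern classes of the tautological bundle $\V_n$ \cite{ES93}. As a vector space, it has a basis produced by the creation operators $\qq_m$ of Nakajima and Grojnowski \cite{Nak99,Gro96}. Nakajima asked how these operators act on the Chern classes \cite[Question 9.6]{Nak99}.

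Koncki and Zielenkiewicz answered the question in terms of the power sums $P^n_k$ of the Chern roots of $\V_n$ and their products $P^n_\lambda=\prod_a P^n_{\lambda_a}$. We give a new proof of their main theorem \cite[Theorem 10.12]{KZ23}.

\begin{thm*}[\ref{thm:main}]
Let $n\ge0$, $m\ge1$, and let $\lambda=(\lambda_1,\dots,\lambda_l)$ have nonnegative integer entries. For $A\subseteq\{1,\dots,l\}$ put $l(A)=\sum_{a\in A}\lambda_a$ and $\lambda_A=(\lambda_a)_{a\notin A}$. Then
$$\qq_m(P^n_\lambda)=(-1)^{m+1}\sum_{A\subseteq\{1,\dots,l\}}(-m)^{|A|}\,(l(A)+m)\cdot P^{n+m}_{\lambda_A}\cdot P^{n+m}_{l(A)+m-1}\,.$$
\end{thm*}

The proof in \cite{KZ23}, the only earlier one known to us, has four stages. A pushforward in $\KTh$-theory, equivariant for the two-dimensional torus, is computed from arm and leg lengths by induction on Young diagrams. The Adams--Riemann--Roch theorem extends it to powers of a line bundle. The Grothendieck--Riemann--Roch theorem carries it to cohomology, which settles $m=1$. A commutator recursion \cite{Leh99,CE15} then gives an induction on~$m$.

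We use none of these stages. We let a circle rotate the coordinate $y$, and evaluate both sides at the fixed ideals
$$I_\mu=(x-1,y^{\mu_1})\cap(x-2,y^{\mu_2})\cap\dots\cap(x-r,y^{\mu_r})\,.$$
One may picture $I_\mu$ as a Young diagram whose columns have been moved apart. These points determine an equivariant class. Near each of them, the correspondence defining $\qq_m$ just multiplies a polynomial in $y$ by the $m$-th power of a linear factor. This gives the following rule, in which $t$ is the equivariant parameter and $\mu-me_i$ is $\mu$ with $\mu_i$ lowered by~$m$.

\begin{pro*}[\ref{pro:local}]
For an equivariant class $\alpha$ on $\Hilb{n}$ and a partition $\mu$ of $n+m$,
$$\qq_m(\alpha)_{|\mu}=(-t)^{m-1}\sum_{i:\,\mu_i\ge m}\mu_i(\mu_i-1)\cdots(\mu_i-m+1)\cdot\alpha_{|\mu-me_i}\,.$$
\end{pro*}

The theorem follows by expanding one product. Its coefficient $m^{|A|}(l(A)+m)$ appears as the leading coefficient of a difference $F(u+1)-F(u)$. Beyond the definition of $\qq_m$, the only facts about $\Hilb{n}$ that we quote in the proof are its smoothness and the vanishing of its odd cohomology. We obtain an equivariant formula for every $m$, which in \cite{KZ23} is given in closed form for $m=1$.

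The tools come from earlier work. The fixed locus of the circle, the points $I_\mu$ and the coordinates around them are all used by Nakajima to identify Grojnowski's Lagrangian subvarieties with monomial symmetric functions, see \cite[Section 4]{Nak96} and \cite[Chapters 7 and 9]{Nak99}. There the added point is confined to a curve. Proposition \ref{pro:local} is an equivariant counterpart of that computation in which the point moves freely. The coordinate torus is also used in \cite{KZ23}, and it is the main tool of \cite{KZ24}, where additivity of tautological classes over columns is exploited. In \cite[Section 9]{KZ23}, a single column and a telescoping sum determine the constants for $m=1$, once the shape of the formula is known from $\KTh$-theory. Our contribution is to observe that with several separated columns this computation proves the whole theorem.

Sections \ref{s:eq}--\ref{s:op} contain the background and introduce the points $I_\mu$. The proof occupies Sections \ref{s:push} and \ref{s:formula}. Section \ref{s:further}, which is not needed for the theorem, treats Chern classes and the pushforward formulas of \cite{KZ23}.

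\section{Equivariant cohomology}\label{s:eq}

Cohomology has rational coefficients, and open sets are taken in the classical topology. Let $\TT\subset\CC^*$ be the unit circle. Then $\coh^*_\TT(pt)=\QQ[t]$, where $t$ is the first Chern class of the representation of weight one. The forgetful map to ordinary cohomology sends $t$ to $0$ and is compatible with products, pullbacks and pushforwards. We use three standard facts, see \cite{AB84}.

\begin{enumerate}
\item[(E1)] If $X$ is a smooth quasi-projective $\CC^*$-variety without odd cohomology, then $\coh^*_\TT(X)$ is free over $\QQ[t]$. By the localization theorem, it therefore injects into $\coh^*_\TT(X^\TT)$.
\item[(E2)] If a $\TT$-manifold $X$ is contractible, then $\coh^*_\TT(X)=\QQ[t]$. In particular, a class on $X$ equals its value at any fixed point.
\item[(E3)] Proper pushforward is $\QQ[t]$-linear and commutes with restriction to invariant open subsets of the target. The class of a closed invariant complex submanifold takes the value $\prod_j(w_jt)$ at a fixed point where its normal weights are $w_j$.
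\end{enumerate}

\section{Hilbert scheme of points in the plane}\label{s:hilb}

\subsection{Definition and torus action}
The points of $\Hilb{n}$ are the ideals $I\subseteq\CC[x,y]$ of colength $n$. It is a smooth quasi-projective variety of dimension $2n$ \cite{Fog68}. It has a decomposition into affine cells, invariant under scaling of the coordinates, and hence no odd cohomology \cite{ES87}. The bundle $\V_n$ has fibre $\CC[x,y]/I$ at $I$.

Let $s\in\CC^*$ act on polynomials by $F(x,y)\mapsto F(x,sy)$, so that $x^iy^j$ has weight $j$. This induces actions on $\Hilb{n}$ and $\V_n$. We write $P^n_k$ for the sum of the $k$-th powers of the Chern roots of $\V_n$, both in $\coh^{2k}_\TT(\Hilb{n})$ and in $\coh^{2k}(\Hilb{n})$. Thus $P^n_0=n$. The empty product $P^n_\varnothing$ is $1$.

\subsection{Separated columns}
\begin{df}
For a sequence $\mu=(\mu_1,\dots,\mu_r)$ of nonnegative integers with sum $n$, let
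$$I_\mu=\bigcap_{i=1}^r\,(x-i,\,y^{\mu_i})\in\Hilb{n}^\TT\,.$$
The restriction of $\alpha\in\coh^*_\TT(\Hilb{n})$ to this point is denoted by $\alpha_{|\mu}\in\QQ[t]$.
\end{df}

The fibre of $\V_n$ at $I_\mu$ is $\bigoplus_i\CC[y]/(y^{\mu_i})$. Hence, with the convention $0^0=1$,
\begin{equation}\label{eq:P}
(P^n_k)_{|\mu}=t^k\sum_{i=1}^r\ \sum_{j=0}^{\mu_i-1}j^k\,.
\end{equation}

\begin{lemma}\label{lem:detect}
A class $\alpha\in\coh^*_\TT(\Hilb{n})$ is determined by the values $\alpha_{|\mu}$, where $\mu$ runs over the partitions of $n$.
\end{lemma}
\begin{proof}
A fixed ideal is homogeneous in $y$. So it has the form $I=\bigoplus_{j\ge0}b_j\,\CC[x]\,y^j$, where the $b_j\in\CC[x]$ are monic, $b_j$ divides $b_{j-1}$, and $\sum_j\deg b_j=n$. The quotients $d_j=b_{j-1}/b_j$, for $j\ge1$, are arbitrary monic polynomials subject to $\sum_j j\deg d_j=n$. For fixed degrees, $I$ depends algebraically on the $d_j$. The converse also holds, since $b_j$ is the characteristic polynomial of $x$ on the weight $j$ part of $\CC[x,y]/I$.

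Thus the components of $\Hilb{n}^\TT$ are affine spaces, one for each choice of the degrees of the $d_j$. The ideal $I_\mu$ has $d_j=\prod_{i:\,\mu_i=j}(x-i)$, so each component contains $I_\mu$ for some partition $\mu$. Now apply (E1) and (E2).
\end{proof}

\section{Nakajima operators}\label{s:op}

For $m\ge1$ consider the reduced subscheme
$$Q^n_m=\{(I,J):\ I\supseteq J,\ \ I/J\text{ is supported at one point}\}\subset\Hilb{n}\times\Hilb{n+m}\,,$$
with projections $p$ to $\Hilb{n}$ and $\pi$ to $\Hilb{n+m}$. It has dimension $2n+m+1$, and $\pi$ is proper \cite[Section 8.3]{Nak99}. Let $[Q^n_m]$ be its fundamental class in top-degree Borel--Moore homology. Using Poincar\'e duality on $\Hilb{n+m}$, one defines
$$\qq_m:\coh^*(\Hilb{n})\to\coh^{*+2(m-1)}(\Hilb{n+m})\,,\qquad \qq_m(\alpha)=\pi_*\big(p^*\alpha\cap[Q^n_m]\big)\,.$$
Since $Q^n_m$ is invariant, the same expression lifts $\qq_m$ to $\TT$-equivariant cohomology.

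\section{Pushforward near separated columns}\label{s:push}

\begin{pro}\label{pro:local}
For $\alpha\in\coh^*_\TT(\Hilb{n})$ and a partition $\mu=(\mu_1,\dots,\mu_r)$ of $n+m$,
$$\qq_m(\alpha)_{|\mu}=(-t)^{m-1}\sum_{i:\,\mu_i\ge m}\mu_i(\mu_i-1)\cdots(\mu_i-m+1)\cdot\alpha_{|\mu-me_i}\,.$$
\end{pro}
\begin{proof}
\emph{A neighbourhood of $I_\mu$.} Let $Y_k\subseteq\CC^k$ be the open set of monic polynomials in $y$ of degree $k$ with all roots in the open unit disc. Scaling the roots contracts it to the point $y^k$. The circle acts on $Y_k$ by $f(y)\mapsto s^{-k}f(sy)$, which is linear in the coefficients, with weights $-1,\dots,-k$. Put $Y_\mu=\prod_iY_{\mu_i}$. Let $G$ be the convex open set of tuples of polynomials $g=(g_1,\dots,g_r)$ such that
$$\deg g_i<\mu_i\,,\qquad |g_i(y)-i|<\tfrac12\quad\text{for }|y|\le1\,.$$
The circle acts on $G$ by $g_i(y)\mapsto g_i(sy)$. To $(f,g)\in Y_\mu\times G$ we assign the ideal
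$$J=\bigcap_{i=1}^r\big(f_i(y),\ x-g_i(y)\big)\,.$$
The $i$-th subscheme in this union lies in the strip $|x-i|<\frac12$. The strips are disjoint, so
\begin{equation}\label{eq:CRT}
\CC[x,y]/J=\prod_{i=1}^r\CC[y]/(f_i)\,.
\end{equation}
We get an equivariant holomorphic map $Y_\mu\times G\to\Hilb{n+m}$. It is injective: in the $i$-th factor of \eqref{eq:CRT}, $f_i$ is the minimal polynomial of $y$ and $g_i$ represents $x$. Both manifolds have dimension $2(n+m)$, so the map identifies $Y_\mu\times G$ with an invariant open set $U$. The point $I_\mu\in U$ is given by $f_i=y^{\mu_i}$ and $g_i=i$.

\smallskip
\emph{The correspondence over $U$.} By \eqref{eq:CRT}, an ideal $I\supseteq J$ amounts to a choice of monic divisors $h_j$ of the $f_j$. The pair $(I,J)$ lies in $Q^n_m$ exactly when $f_i=h_i\cdot(y-z)^m$ for one index $i$ and some $z$, and $f_j=h_j$ for $j\ne i$. Therefore
$$\pi^{-1}(U)=\bigsqcup_{i:\,\mu_i\ge m}U_i\,,\qquad U_i=Y_{\mu-me_i}\times Y_1\times G\,,$$
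and the restriction of $\pi$ to $U_i$ is
\begin{equation}\label{eq:pi}
\pi_i(h,\ y-z,\ g)=\big((h_1,\dots,h_i\cdot(y-z)^m,\dots,h_r),\ g\big)\,.
\end{equation}
This parametrization is equivariant and holomorphic. So is its inverse, because $h_j$ is the characteristic polynomial of $y$ on the $j$-th factor of $\CC[x,y]/I$, and $mz$ is the trace of $y$ on $I/J$. Each $U_i$ is a manifold of dimension $2n+m+1$, so $[Q^n_m]$ restricts to its fundamental class.

\smallskip
\emph{The pushforward.} The manifolds $U$ and $U_i$ are contractible, so by (E2) equivariant classes on them are elements of $\QQ[t]$. Since $U_i$ contains the fixed point $(I_{\mu-me_i},I_\mu)$, the class $p^*\alpha$ equals $\alpha_{|\mu-me_i}$ on $U_i$. By (E3),
$$\qq_m(\alpha)_{|\mu}=\sum_{i:\,\mu_i\ge m}\alpha_{|\mu-me_i}\cdot\pi_{i*}(1)\,.$$
Let $Z\subset U$ and $Z_i\subset U_i$ be the copies of $G$ on which all the monic polynomials are powers of $y$. By (E3) and the weights of $Y_k$, their classes are
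$$[Z]=(-t)^{n+m}\prod_j\mu_j!\,,\qquad [Z_i]=(-t)^{n+1}\,(\mu_i-m)!\prod_{j\ne i}\mu_j!\,.$$
The map $\pi_i$ takes $Z_i$ isomorphically onto $Z$. Hence $[Z]=\pi_{i*}[Z_i]=[Z_i]\cdot\pi_{i*}(1)$ in $\QQ[t]$, which gives $\pi_{i*}(1)=(-t)^{m-1}\mu_i!/(\mu_i-m)!$.
\end{proof}

\section{Formula for the creation operators}\label{s:formula}

Fix $n\ge0$, $m\ge1$ and a sequence $\lambda=(\lambda_1,\dots,\lambda_l)$ of nonnegative integers. For $A\subseteq\{1,\dots,l\}$ let $l(A)=\sum_{a\in A}\lambda_a$ and $\lambda_A=(\lambda_a)_{a\notin A}$, as in the introduction.

\begin{thm}\label{thm:main}
In $\coh^*(\Hilb{n+m})$ we have
$$\qq_m(P^n_\lambda)=(-1)^{m+1}\sum_{A\subseteq\{1,\dots,l\}}(-m)^{|A|}\,(l(A)+m)\cdot P^{n+m}_{\lambda_A}\cdot P^{n+m}_{l(A)+m-1}\,.$$
\end{thm}
\begin{proof}
Consider the polynomials
$$D_k(u)=\sum_{j=1}^m(u-j)^k\,,\qquad F_A(u)=u(u-1)\cdots(u-m+1)\prod_{a\in A}D_{\lambda_a}(u)\,.$$
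The polynomial $F_A$ vanishes at $0,\dots,m-1$ and has leading term $m^{|A|}u^{l(A)+m}$. With $d=l(A)+m-1$, define integers $\gamma_{A,k}$ and an equivariant class $R_A$ by
$$F_A(u+1)-F_A(u)=\sum_{k=0}^{d}\gamma_{A,k}\,u^k\,,\qquad R_A=\sum_{k=0}^{d}\gamma_{A,k}\,t^{d-k}P^{n+m}_k\,.$$
Let $\mu$ be a partition of $n+m$. By \eqref{eq:P}, the value of $R_A$ at $I_\mu$ telescopes:
$$(R_A)_{|\mu}=t^d\sum_i\sum_{j=0}^{\mu_i-1}\big(F_A(j+1)-F_A(j)\big)=t^{l(A)+m-1}\sum_iF_A(\mu_i)\,.$$
For $\mu_i\ge m$, formula \eqref{eq:P} also gives
$$(P^n_\lambda)_{|\mu-me_i}=\prod_{a=1}^l\Big((P^{n+m}_{\lambda_a})_{|\mu}-t^{\lambda_a}D_{\lambda_a}(\mu_i)\Big)\,.$$
Insert this into Proposition \ref{pro:local} and expand the product:
$$\qq_m(P^n_\lambda)_{|\mu}=(-1)^{m-1}\sum_A(-1)^{|A|}\,(P^{n+m}_{\lambda_A})_{|\mu}\cdot t^{l(A)+m-1}\sum_iF_A(\mu_i)\,.$$
The last sum may be taken over all $i$, as $F_A(\mu_i)=0$ for $\mu_i<m$. By Lemma \ref{lem:detect} we conclude that
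\begin{equation}\label{eq:equivariant}
\qq_m(P^n_\lambda)=(-1)^{m-1}\sum_A(-1)^{|A|}\,P^{n+m}_{\lambda_A}\cdot R_A\quad\text{in }\coh^*_\TT(\Hilb{n+m})\,.
\end{equation}
Now forget the action. Then $t$ becomes $0$ and $R_A$ becomes $\gamma_{A,d}\,P^{n+m}_d$, where $\gamma_{A,d}=m^{|A|}(l(A)+m)$.
\end{proof}

\begin{ex}
For $\lambda=\varnothing$, formula \eqref{eq:equivariant} gives
$$\qq_1(1)=n+1\,,\qquad \qq_2(1)=-2P^{n+2}_1\,,\qquad \qq_3(1)=3P^{n+3}_2-3tP^{n+3}_1\,.$$
The second class is the familiar class $-2c_1(\V_{n+2})$ of the divisor of nonreduced subschemes.
\end{ex}

\begin{rem}
The opposite problem is to describe multiplication by tautological classes in the basis given by the $\qq_m$. It was solved by Lehn \cite{Leh99}, and Thibon \cite{Thi26} gives a recent treatment through the Farahat--Higman algebra. The proof above uses neither these results nor the Heisenberg relations.
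\end{rem}

\section{Further formulas}\label{s:further}

\subsection{Chern classes}
Nakajima's question concerns Chern classes rather than power sums. The case $m=1$ of the next formula is \cite[Proposition 10.4]{KZ23}.

\begin{cor}
In $\coh^*(\Hilb{n+m})$ we have
$$\qq_m(c_k(\V_n))=(-1)^{m+1}\,m\sum_{j=0}^k(-1)^j\binom{m+j}{j}\,c_{k-j}(\V_{n+m})\cdot P^{n+m}_{j+m-1}\,.$$
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, the operator $(-1)^{m+1}\qq_m$ acts on a polynomial in the power sums in two steps. One substitutes $P^{n+m}_i-mu^i$ for $P^n_i$, and then replaces each power $u^j$, $j\ge0$, by $(j+m)P^{n+m}_{j+m-1}$. The substitution takes $c(\V_n)=\exp\sum_{i\ge1}(-1)^{i-1}P^n_i/i$ to $c(\V_{n+m})(1+u)^{-m}$. It remains to note that $(j+m)\binom{-m}{j}=(-1)^jm\binom{m+j}{j}$.
\end{proof}

\subsection{Tautological line bundle}
Let $m=1$, and let $\Q$ be the line bundle on $Q^n_1$ with fibre $I/J$. Then $[\Q]=\pi^*[\V_{n+1}]-p^*[\V_n]$, so $c_1(\Q)^k=\pi^*P^{n+1}_k-p^*P^n_k$. Formula \eqref{eq:equivariant} for $\lambda=(k)$ now gives $\pi_*(c_1(\Q)^k)=R_{\{1\}}$. The coefficients of this class are those of $(u+1)u^k-u(u-1)^k$, and we recover \cite[Theorem 9.1]{KZ23}.

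The same points serve in algebraic $\KTh$-theory. Let $\tau$ be the class of the representation of weight one. For $k\in\ZZ$ put $[k]_\tau=(1-\tau^k)/(1-\tau)$, and let $\PK_k$ be the sum of the $k$-th powers of the $\KTh$-theoretic Chern roots of $\V_{n+1}$.

\begin{pro}\label{pro:K}
For every $k\in\ZZ$ we have
$$\pi_*[\Q^k]=\tau^{-k}\big([k+1]_\tau\,\PK_{k+1}-[k]_\tau\,\PK_k\big)\in\KTh_{\CC^*}(\Hilb{n+1})\,.$$
\end{pro}
\begin{proof}
The cell decomposition makes $\KTh_{\CC^*}(\Hilb{n+1})$ free over $\ZZ[\tau^{\pm1}]$ \cite[Section 5.5]{CG10}, and the kernel of restriction to the fixed locus is torsion \cite{Tho92}. The fixed components are affine spaces, so, as in Lemma \ref{lem:detect}, it suffices to compare values at the points $I_\mu$.

By \eqref{eq:pi}, $U_i$ is the hypersurface $f_i(z)=0$ in $U\times\CC$. So $\pi$ is finite and flat near $I_\mu$. Its fibre is $\bigsqcup_i\operatorname{Spec}\CC[z]/(z^{\mu_i})$, where the function $z$ has weight one. At the $i$-th point $\Q$ has weight $\mu_i-1$. The left-hand side therefore takes the value $\sum_i\tau^{k(\mu_i-1)}[\mu_i]_\tau$. So does the right-hand side, because
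\[[k]_\tau\,(\PK_k)_{|\mu}=\sum_i[k\mu_i]_\tau\,,\qquad [(k+1)\mu_i]_\tau-[k\mu_i]_\tau=\tau^{k\mu_i}[\mu_i]_\tau\,.\qedhere\]
\end{proof}

\begin{rem}
For $k=0$ we get $\pi_*[\mathcal O]=[\V_{n+1}]$, whereas \cite[Corollary 7.5]{KZ23} has $[\V^*_{n+1}]$. The weights used there are those of the duals of our $\V_{n+1}$ and $\Q$, with $t=\tau^{-1}$. Read in this way, \cite[Theorem 8.1]{KZ23} is Proposition \ref{pro:K} with $k$ replaced by $-k$. Theorem \ref{thm:main} needs no such translation.
\end{rem}

\end{document}
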